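\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Crit}{\mathrm{Crit}\bigl((\Pi_{\hat\mu},X_{\hat\mu}),X_{\mu}\bigr)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{An elementary proof of a criticality result\\ for polycycles of quadratic reversible centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rojas and Villadelprat studied how many critical periodic orbits bifurcate from the outer boundary of the period annulus of Loud's centers $y(x-1)\partial_x+(x+Dx^2+Fy^2)\partial_y$ in the region $F>1$, $-F<D<-\frac12$. They located the bifurcation parameters and showed that this number is exactly one along an arc of them. We give a short self-contained proof of their theorem. The period is an Abel integral whose density has one explicit singular term, and the theorem follows by differentiating this integral twice.
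\end{abstract}

\section{Introduction and statement of the result}

This paper deals with the period function of the center at the origin of the dehomogenized Loud family
\begin{equation}\label{loud}
X_\mu\;\begin{cases}\dot x=-y+xy,\\ \dot y=x+Dx^2+Fy^2,\end{cases}\qquad \mu=(D,F).
\end{equation}
Chicone \cite{Chicone} conjectured that a quadratic center has at most two critical periodic orbits. The reversible centers, whose main stratum is \eqref{loud}, are the case that remains open; see \cite{LL} for a recent account. Critical periodic orbits can be born at the center, where they were described by Chicone and Jacobs \cite{CJ}, in the interior of the period annulus, or at the polycycle $\Pi_\mu$ that bounds it. The largest number of them that tend to $\Pi_{\hat\mu}$ as $\mu\to\hat\mu$ is the \emph{criticality} $\Crit$, see Definition~\ref{def:crit}. The parameter $\hat\mu$ is a \emph{local regular value} if this number is zero, and a \emph{local bifurcation value} otherwise.

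Marde\v si\'c, Mar\'in and Villadelprat \cite{MMV} found a curve $\Gamma_B$ of local bifurcation values. We shall work in the region
\[
\Lambda:=\{(D,F)\in\R^2: F>1,\ -F<D<-1/2\},
\]
where $\Gamma_B$ is described as follows. Put
\[
a:=\frac{-D}{2F-2},\qquad b:=\frac{1+2D}{2F-1},\qquad c:=-\frac{1+D}{2F}.
\]
On $\Lambda$ we have $a>0$, $-1<b<0$ and
\begin{equation}\label{disc}
b^2-4ac=\frac{1-b^2}{4F(F-1)}>0.
\end{equation}
So $az^2+bz+c$ has real roots $z_1>z_2$ with positive sum, and $\kappa:=z_2/z_1\in(-1,1)$. For $1<F<\frac32$ define
\begin{equation}\label{Phi}
\Phi(\kappa,F):=\int_0^1\frac{u^{2-2F}\bigl(1-\kappa(1-u)\bigr)^{2F-1}-1}{(1-u)^{3/2}}\,du-2.
\end{equation}
In the notation of \cite[Proposition 3.1]{RV} one has $z_i=1-p_i$, and the function $\Delta(\mu)$ of that statement is $\Phi/\bigl(\sqrt{2a}\,z_1(z_1-z_2)\bigr)$. Its zero set is the graph of an analytic function $D=\mathcal G(F)$, as we prove again in Lemma~\ref{lem:curve}, and
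\[
\Gamma_B\cap\Lambda=\{\mu\in\Lambda:F=2\}\cup\{(\mathcal G(F),F):1<F<3/2\}.
\]

\begin{thmx}\label{thmA}
Let $\hat\mu=(\hat D,\hat F)\in\Lambda$. The following assertions hold for the center at the origin of \eqref{loud}.
\begin{enumerate}[$(a)$]
\item If $\hat\mu\notin\Gamma_B$, then $\Crit=0$.
\item If $\hat\mu\in\Gamma_B$, then $\Crit\geq1$.
\item If $\hat D=\mathcal G(\hat F)$ with $\hat F\in[\frac54,\frac43)\cup(\frac43,\frac32)$, then $\Crit=1$.
\end{enumerate}
\end{thmx}

This contains the main theorem of Rojas and Villadelprat \cite[Theorem A]{RV}, which leaves out $\hat F=\frac32$ in~$(a)$ and assumes $\frac43<\hat F<\frac32$ in~$(c)$. The additional cases need no additional argument here, but they are known \cite{MMV,MV22}. The contribution of this paper is the proof.

We know of two earlier proofs. The one in \cite{RV} applies the Chebyshev criteria for potential systems of \cite{MRV1,MRV2}, which were later refined by Rojas \cite{R1,R2}. It checks their hypotheses with computer algebra, and it takes the function $\Delta$ and the curve $D=\mathcal G(F)$ from \cite{MMV}. The second is due to Mar\'in and Villadelprat \cite{MV22}, who prove much more. In particular they show that the criticality is one on all of $\Gamma_B\cap\Lambda$ except at $(\mathcal G(\frac43),\frac43)$, where it is two. Their proof rests on the theory of uniform asymptotic expansions of the Dulac time built in \cite{MVa,MVb,MVc}.

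The proof below uses none of these results. We write the period as
\[
T(h)=\int_h^{h_0}\frac{m(\eta)\,d\eta}{\sqrt{\eta-h}},
\]
where $h=0$ corresponds to the polycycle. By the implicit function theorem, $m$ is an analytic function plus a term of order $\eta^{\alpha-1/2}$, where $\alpha=1/(2F-2)$. Differentiating $T$ amounts to differentiating $m$. Hence $T'$ tends to infinity when $\alpha\leq1$ and $\alpha\neq\frac12$, and $T''$ tends to infinity when $1<\alpha\leq2$ and $\alpha\ne\frac32$. When $\alpha>1$, the derivative $T'$ tends to a positive multiple of $\Phi$. Uniformity in $\mu$ comes from Fatou's lemma and dominated convergence, so no normal form, Wronskian or compensator is needed.

Several ingredients are borrowed. Expressing the period through the width of a potential well, and inverting that relation, goes back to Abel; see \cite[\S12]{LaLi}. The well in question is the one that \cite{RV} obtains from \cite[Lemma 14]{GGV}. The value of the limit of $T'$ was found in \cite[Theorem 3.6]{MMV}; we recover it as a Hadamard finite part. Assertion $(b)$ is deduced from a change of sign of $T'$, as in \cite{MMV,RV}.

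Section~\ref{sec:defs} contains the definitions and the formula for the period. Theorem~\ref{thmA} is proved in Section~\ref{sec:proof}.

\section{Definitions and preliminary results}\label{sec:defs}

The \emph{period annulus} of a center is its largest punctured neighbourhood made of periodic orbits that surround it. Its boundary in $\RP^2$, with the center removed, is the \emph{outer boundary} $\Pi$. When the periodic orbits are parametrized by a transversal, the period becomes an analytic function of one variable. An orbit is \emph{critical} if it corresponds to an isolated zero of the derivative of this function. We write $d_H$ for the Hausdorff distance in $\RP^2$.

\begin{defi}[see \cite{RV}]\label{def:crit}
Assume that $d_H(\Pi_\mu,\Pi_{\hat\mu})\to0$ as $\mu\to\hat\mu$. Then
\[
\Crit:=\inf_{r,\varepsilon>0}\ \sup_{\|\mu-\hat\mu\|\leq r}\#\{\text{critical periodic orbits $\gamma$ of $X_\mu$ with } d_H(\gamma,\Pi_{\hat\mu})\leq\varepsilon\}.
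\]
\end{defi}

From now on $\mu\in\Lambda$, and the dependence on $\mu$ is usually omitted. We set
\[
\lambda:=2F-2,\qquad \alpha:=1/\lambda,\qquad w_1:=1/z_1,
\]
and we write $\hat\alpha$ for the value of $\alpha$ at $\hat\mu$. Define
\[
Q(w):=a+bw+cw^2=a(1-z_1w)(1-z_2w),\qquad f(w):=w^\lambda Q(w).
\]
Then $f'(w)=w^{\lambda-1}(1-w)\bigl(w+D(w-1)\bigr)$. In the projective chart $(w,v)=\bigl(\frac1{1-x},\frac y{1-x}\bigr)$ the center is $(1,0)$, the line at infinity is $\{w=0\}$, and \eqref{loud} reads
\[
\dot w=-v,\qquad w\dot v=(w-1)\bigl(w+D(w-1)\bigr)+\tfrac\lambda2v^2.
\]
It follows that $H:=f(w)-\frac12w^\lambda v^2$ is a first integral on $\{w>0\}$.

The function $f$ vanishes at $0$ and has a simple zero at $w_1$. Between these points it is positive and $\log f$ is strictly concave. Thus $f$ has exactly one critical point in $(0,w_1)$, a maximum. This point is the first positive zero of $f'$, which is $w=1$ because $D<0$. Let $h_0:=f(1)$. For $h\in(0,h_0)$ let $w_-(h)<1<w_+(h)$ be the two solutions of $f(w)=h$ in $(0,w_1)$. The region
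\[
\Omega_\mu:=\{0<w<w_1,\ v^2<2Q(w)\}
\]
is the union of the center and the ovals $\gamma_h:=\Omega_\mu\cap\{H=h\}$, $0<h<h_0$. These ovals contain no singular point, so they are periodic orbits. The period $T(h)=T(h;\mu)$ of $\gamma_h$ is analytic in $(h,\mu)$.

\begin{lemma}\label{lem:count}
The outer boundary is $\Pi_\mu=\partial\Omega_\mu$. It varies continuously on $\Lambda$, and
\[
\Crit=\inf_{r>0}\ \sup_{\|\mu-\hat\mu\|\leq r}\#\{\text{isolated zeros of $T'(\,\cdot\,;\mu)$ in $(0,r)$}\}.
\]
\end{lemma}

\begin{proof}
The set $\partial\Omega_\mu$ consists of the segment $\{w=0,\ v^2\leq2a\}$ and the arc $\{v^2=2Q(w),\ 0<w\leq w_1\}$, so it varies continuously. The arc is an unbounded orbit of \eqref{loud}, which no periodic orbit can cross or surround. Hence the period annulus is $\Omega_\mu$ minus the center, and $\Pi_\mu=\partial\Omega_\mu$.

Let $\mu_k\to\hat\mu$ and let $\gamma^k$ be the oval of $X_{\mu_k}$ at level $h_k$. It remains to see that $d_H(\gamma^k,\Pi_{\hat\mu})\to0$ if and only if $h_k\to0$. If the distance tends to zero, then some points of $\gamma^k$ tend to $(w_1(\hat\mu),0)$, where $H=0$, and so $h_k\to0$. Conversely, let $h_k\to0$. Every limit point of the $\gamma^k$ lies in $\overline{\Omega}_{\hat\mu}\cap\{H=0\}=\Pi_{\hat\mu}$. Moreover, any disc centered on $\Pi_{\hat\mu}$ contains a point of $\Omega_{\hat\mu}$ and a point outside $\overline\Omega_{\hat\mu}$. For large $k$ the oval $\gamma^k$ separates these two points, so it meets the disc.
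\end{proof}

On $\gamma_h$ we have $\dot w^2=2w^{-\lambda}(f(w)-h)$. Taking $\eta=f(w)$ as the variable on each side of $w=1$, we obtain
\begin{equation}\label{abel}
T(h)=\sqrt2\int_{w_-(h)}^{w_+(h)}\frac{w^{F-1}\,dw}{\sqrt{f(w)-h}}=\int_h^{h_0}\frac{m(\eta)\,d\eta}{\sqrt{\eta-h}},
\qquad\text{where } m:=\frac{\sqrt2}{F}\bigl(w_-^F-w_+^F\bigr)'>0.
\end{equation}
Now fix $\delta\in(0,h_0)$. For $0<h<\delta$ we can split the integral as
\[
T(h)=\int_0^{\delta-h}\frac{m(h+t)}{\sqrt t}\,dt+\sqrt2\int_{w_-(\delta)}^{w_+(\delta)}\frac{w^{F-1}\,dw}{\sqrt{f(w)-h}}.
\]
Both terms can be differentiated under the integral sign, and we get
\begin{equation}\label{deriv}
T^{(n)}(h)=\int_h^\delta\frac{m^{(n)}(\eta)\,d\eta}{\sqrt{\eta-h}}+R_n(h),\qquad n=1,2,
\end{equation}
where
\[
R_1(h)=\frac1{\sqrt2}\int_{w_-(\delta)}^{w_+(\delta)}\frac{w^{F-1}\,dw}{(f(w)-h)^{3/2}}-\frac{m(\delta)}{\sqrt{\delta-h}},
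\qquad R_2(h)=R_1'(h)-\frac{m'(\delta)}{\sqrt{\delta-h}}.
\]
Since $f\geq\delta$ on $[w_-(\delta),w_+(\delta)]$, the functions $R_1$ and $R_2$ are continuous in $(h,\mu)$ for $0\leq h<\delta$, the value $h=0$ included.

\section{Proof of Theorem A}\label{sec:proof}

We begin with the zero set of $\Phi$, first described in \cite[Proposition 3.11]{MMV}.

\begin{lemma}\label{lem:curve}
There is an analytic function $\mathcal G$ on $(1,\frac32)$, with $-F<\mathcal G(F)<-\frac12$, such that $\Phi(\kappa(\mu),F)$ has the sign of $D-\mathcal G(F)$ for all $\mu\in\Lambda$ with $F<\frac32$.
\end{lemma}

\begin{proof}
The integrand in \eqref{Phi} is $O\bigl(u^{2-2F}(1-u)^{-1/2}\bigr)$, locally uniformly in the parameters, even for complex $F$ and $\kappa$ with $1<\operatorname{Re}F<\frac32$ and $|\kappa|<1$. So $\Phi$ is analytic for $|\kappa|<1$, and it is continuous up to $\kappa=\pm1$. Differentiation under the integral gives $\partial_\kappa\Phi<0$. The numerator in \eqref{Phi} equals $u-1$ for $\kappa=1$. For $\kappa=-1$ it equals $(2-u)\bigl(\frac{2-u}{u}\bigr)^{\lambda}-1$, which exceeds $1-u$. Since $\int_0^1(1-u)^{-1/2}du=2$, we get $\Phi(1,F)=-4$ and $\Phi(-1,F)>0$. On the other hand, by \eqref{disc},
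\[
\Bigl(\frac{1-\kappa}{1+\kappa}\Bigr)^2=\frac{b^2-4ac}{b^2}=\frac{b^{-2}-1}{4F(F-1)}.
\]
As $D$ goes from $-F$ to $-\frac12$, the coefficient $b$ goes from $-1$ to $0$, so $\kappa$ goes from $1$ to $-1$ with negative derivative. Therefore $D\mapsto\Phi(\kappa(\mu),F)$ has positive derivative and exactly one zero. The implicit function theorem completes the proof.
\end{proof}

Next we describe the density $m$ near $\eta=0$.

\begin{lemma}\label{lem:m}
Let $\hat\mu\in\Lambda$. There are functions $A$, $E$, $B_0$, $B_1$, $B_2$ of one variable and of $\mu$, analytic near $(0,\hat\mu)$, such that for all $(\eta,\mu)$ close to $(0,\hat\mu)$ with $\eta>0$ the following holds.
\begin{enumerate}[$(a)$]
\item The function $w_+$ extends analytically to $\eta=0$, with $w_+(0)=w_1$ and $w_+'(0)<0$.
\item $w_-(\eta)^F=\eta^{\alpha+1/2}E(\eta^\alpha)$, with $E(0)>0$ and $E'(0)\neq0$.
\item $m^{(n)}(\eta)=A^{(n)}(\eta)+\eta^{\alpha-n-1/2}B_n(\eta^\alpha)$ for $n=0,1,2$, with
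\[
B_0(0)>0,\qquad B_1(0)=(\alpha-\tfrac12)B_0(0),\qquad B_2(0)=(\alpha-\tfrac12)(\alpha-\tfrac32)B_0(0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(a)$ follows from $f'(w_1)<0$ and the implicit function theorem. For small $w>0$ the equation $f(w)=\eta$ is equivalent to $wQ(w)^\alpha=\eta^\alpha$. The map
\[
w\longmapsto wQ(w)^\alpha=a^\alpha w\bigl(1+\tfrac{\alpha b}{a}w+\cdots\bigr)
\]
has a local inverse $s\mapsto sW(s)$, analytic in $(s,\mu)$. Here $W(0)>0$, and $W'(0)\neq0$ because $b\ne0$. Thus $w_-(\eta)=\eta^\alpha W(\eta^\alpha)$. Since $\alpha F=\alpha+\frac12$, assertion $(b)$ holds with $E=W^F$. To obtain $(c)$, put $A=-\frac{\sqrt2}F(w_+^F)'$ and apply three times the rule
\[
\frac{d}{d\eta}\bigl(\eta^\beta g(\eta^\alpha)\bigr)=\eta^{\beta-1}\bigl(\beta g(s)+\alpha sg'(s)\bigr)\big|_{s=\eta^\alpha},
\]
starting with $\beta=\alpha+\frac12$ and $g=\frac{\sqrt2}FE$.
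\end{proof}

The next lemma is needed only because critical orbits are required to be isolated. It also follows from Loud's classification of the quadratic isochrones \cite{Loud}.

\begin{lemma}\label{lem:iso}
For every $\mu\in\Lambda$, all the zeros of $T'$ in $(0,h_0)$ are isolated.
\end{lemma}

\begin{proof}
Otherwise $T$ is constant, by analyticity. By \eqref{abel}, Fubini's theorem and the identity $\int_\eta^\xi\frac{dh}{\sqrt{(\xi-h)(h-\eta)}}=\pi$,
\[
2T\sqrt{h_0-\eta}=\int_\eta^{h_0}\frac{T\,dh}{\sqrt{h-\eta}}=\pi\int_\eta^{h_0}m(\xi)\,d\xi=\frac{\pi\sqrt2}F\bigl(w_+(\eta)^F-w_-(\eta)^F\bigr).
\]
By Lemma~\ref{lem:m}$(a)$, $w_-^F$ is then analytic at $\eta=0$. By Lemma~\ref{lem:m}$(b)$, the first two exponents in its expansion are $\alpha+\frac12$ and $2\alpha+\frac12$. These cannot both be integers.
\end{proof}

The two propositions that follow give the limits of the derivatives of $T$ at the polycycle. In both of them $h$ and $\mu$ vary simultaneously.

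\begin{prop}\label{prop:inf}
Let $\hat\mu\in\Lambda$, $\sigma_1:=\hat\alpha-\frac12$ and $\sigma_2:=(\hat\alpha-\frac12)(\hat\alpha-\frac32)$. If $n\in\{1,2\}$, $\hat\alpha\leq n$ and $\sigma_n\neq0$, then
\[
\sigma_nT^{(n)}(h;\mu)\longrightarrow+\infty\quad\text{as }(h,\mu)\to(0^+,\hat\mu).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:m}$(c)$ there are $\delta,C>0$ such that, for $0<\eta\leq\delta$ and $\mu$ near $\hat\mu$, the function $A^{(n)}(\eta)$ is bounded and $\sigma_nB_n(\eta^\alpha)\geq C$. The contributions of $A^{(n)}$ and $R_n$ to \eqref{deriv} remain bounded as $(h,\mu)\to(0^+,\hat\mu)$. Since $\sqrt{\eta-h}\leq\sqrt\eta$, we get
\[
\sigma_nT^{(n)}(h;\mu)\geq C\int_h^\delta\eta^{\alpha-n-1}d\eta-O(1).
\]
By Fatou's lemma, the lower limit of this integral is at least $\int_0^\delta\eta^{\hat\alpha-n-1}d\eta=+\infty$.
\end{proof}

\begin{prop}\label{prop:fin}
If $\hat\mu\in\Lambda$ and $\hat F<\frac32$, then there is $K>0$ such that
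\[
T'(h;\mu)\longrightarrow K\,\Phi(\kappa(\hat\mu),\hat F)\quad\text{as }(h,\mu)\to(0^+,\hat\mu).
\]
\end{prop}

\begin{proof}
Here $\hat\alpha>1$. Choose $\rho$ with $0<\rho<\min\{\frac12,\hat\alpha-1\}$. By Lemma~\ref{lem:m}$(c)$, $|m'(\eta)|\leq C\eta^{\rho-1/2}$ for small $\eta$ and $\mu$ near $\hat\mu$. Hence $|m'(h+t)|\,t^{-1/2}\leq Ct^{\rho-1}$. Put $\eta=h+t$ in \eqref{deriv}. Dominated convergence shows that $T'$ has a finite limit $L$ and that, for every small $\delta$,
\[
L=\int_0^\delta\frac{m'(t)}{\sqrt t}\,dt+R_1(0).
\]
Here and in the rest of the proof everything is evaluated at $\hat\mu$.

We compute $L$ by letting $\delta\to0$. The integral above is $O(\delta^\rho)$, and $m(\delta)=A(0)+O(\delta^{\rho+1/2})$. Therefore
\begin{equation}\label{fp}
L=\frac1{\sqrt2}\int_{w_-(\delta)}^{w_+(\delta)}\frac{dw}{w^\lambda Q(w)^{3/2}}-\frac{A(0)}{\sqrt\delta}+o(1).
\end{equation}
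We substitute $z_1w=u/N$, where $N:=1-\kappa(1-u)$. This is an increasing analytic diffeomorphism from $u\in[0,1]$ to $w\in[0,w_1]$, and
\[
Q=\frac{a(1-\kappa)^2(1-u)}{N^2},\qquad z_1\,dw=\frac{1-\kappa}{N^2}\,du.
\]
Consequently
\[
\frac{dw}{\sqrt2\,w^\lambda Q^{3/2}}=K\,\frac{u^{-\lambda}N^{\lambda+1}}{(1-u)^{3/2}}\,du,\qquad\text{where }K:=\frac{z_1^{\lambda-1}}{\sqrt2\,a^{3/2}(1-\kappa)^2}>0.
\]
Let $u_\pm$ correspond to $w_\pm(\delta)$. Subtracting and adding $1$ in the numerator, we turn \eqref{fp} into
\[
L=K\left(\int_{u_-}^{u_+}\frac{u^{-\lambda}N^{\lambda+1}-1}{(1-u)^{3/2}}\,du-\frac2{\sqrt{1-u_-}}\right)+\left(\frac{2K}{\sqrt{1-u_+}}-\frac{A(0)}{\sqrt\delta}\right)+o(1).
\]
Since $u_-\to0$ and $u_+\to1$, the first bracket tends to $\Phi$. By Lemma~\ref{lem:m}$(a)$, $1-u_+$ is an analytic function of $\delta$ with a simple zero at $\delta=0$. So the second bracket equals $C'\delta^{-1/2}+O(\delta^{1/2})$ for some constant $C'$. As $L$ is finite, $C'=0$, and hence $L=K\Phi$.
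\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thmA}]
Throughout we compute the criticality by means of Lemma~\ref{lem:count}. Note that $F=2,\frac32,\frac43,\frac54$ correspond to $\alpha=\frac12,1,\frac32,2$, respectively.

$(a)$ Let $\hat\mu\notin\Gamma_B$. If $\hat F\geq\frac32$ we apply Proposition~\ref{prop:inf} with $n=1$. If $\hat F<\frac32$ we apply Proposition~\ref{prop:fin} and Lemma~\ref{lem:curve}. For all $(h,\mu)$ close to $(0,\hat\mu)$ with $h>0$, they give
\begin{equation}\label{sign}
\operatorname{sgn}T'(h;\mu)=
\begin{cases}
\operatorname{sgn}(2-\hat F)&\text{if }\hat F\geq\frac32,\\[2pt]
\operatorname{sgn}\bigl(\hat D-\mathcal G(\hat F)\bigr)&\text{if }\hat F<\frac32.
\end{cases}
\end{equation}
This sign is not zero, so the criticality is zero.

$(b)$ Let $\hat\mu\in\Gamma_B$ and let $r>0$ be small. By \eqref{sign}, applied on the two sides of $\Gamma_B$, there are parameters $\mu_+$ and $\mu_-$ within distance $r$ of $\hat\mu$ and a level $h\in(0,r)$ such that $T'(h;\mu_-)<0<T'(h;\mu_+)$. Then $T'(h;\mu)=0$ for some $\mu$ on the segment from $\mu_-$ to $\mu_+$. This zero of $T'(\,\cdot\,;\mu)$ is isolated by Lemma~\ref{lem:iso}. Thus the criticality is at least one.

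$(c)$ Now $1<\hat\alpha\leq2$ and $\hat\alpha\neq\frac32$. By Proposition~\ref{prop:inf} with $n=2$, there is $r>0$ such that $T''(h;\mu)\ne0$ for $0<h<r$ and $\|\mu-\hat\mu\|\leq r$. By Rolle's theorem, $T'(\,\cdot\,;\mu)$ has at most one zero in $(0,r)$. Together with $(b)$, this shows that the criticality is exactly one.
\end{proof}

We close by pointing out why the argument gives no upper bound at the other points of $\Gamma_B\cap\Lambda$. At $F=2$ and at $F=\frac43$ the leading coefficient $B_2(0)$ vanishes, and the next term of $m$ would have to be taken into account. For $F<\frac54$ the singular term is too weak to make $T''$ unbounded, and one would have to study the finite limit of $T''$ along $D=\mathcal G(F)$. No upper bound at these parameters is claimed in \cite[Theorem A]{RV}; their criticality is determined in \cite{MV22}.

\end{document}
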